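\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[body={16cm,22.5cm},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Weak and strong limits of Sobolev homeomorphisms]{On the gap between weak and strong limits of Sobolev homeomorphisms at integer exponents}
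\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every dimension $n\ge3$ and for every integer $2\le p\le n-1$, a weak $W^{1,p}$ limit of diffeomorphisms need not be a strong limit of homeomorphisms. For $p>n/2$, and for the Dirichlet energy in $\R^4$, this happens in every domain. This answers two questions of Hencl for these exponents. The example is a dipole which concentrates a conformal bubble along a membrane of codimension $p$. For $p>n/2$ we compute its relaxed energy exactly, and we deduce that the set of weak limits is not closed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A deformation $f$ of an elastic body $\Om\subset\R^n$ should not let matter overlap, and its stored energy usually controls an integral of the form
\[
E(f)=\int_\Om|Df|^p\dd x .
\]
If one minimises among homeomorphisms, minimising sequences converge only weakly in $W^{1,p}$, so one is led to work with their weak limits. It then matters whether such a limit can also be approximated in norm, that is, with no loss of energy. For a bounded open set $\Om$ we put
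\begin{align*}
\Hom(\Om)&:=\{f\in W^{1,p}(\Om,\R^n): f\text{ is continuous and injective}\},\\
\Diff_c(\Om)&:=\{f: f\text{ is a smooth diffeomorphism of }\Om,\ f=\id\text{ off a compact set}\}.
\end{align*}
The sets of weak and of strong limits of sequences in a class $\mathcal C$ are denoted by $\overline{\mathcal C}^{w}$ and $\overline{\mathcal C}^{s}$.

In the plane, under natural assumptions on the domains, weak and strong limits of homeomorphisms are the same. This is due to Iwaniec \& Onninen \cite{IO} and De Philippis \& Pratelli \cite{DPP}. For $n=3$ and $p=2$ they are not, as Dole\v zalov\'a, Hencl \& Mal\'y \cite{DHM} showed with a version of the dipole of Conti \& De Lellis \cite{CDL}. In his survey, Hencl \cite[Open problems 7 and 8]{Hencl} asks whether the two closures agree for $n\ge3$, first for homeomorphisms and then for diffeomorphisms between two given bounded open sets. He expects the counterexample to extend to $p=n-1$, regards its mechanism as confined to that exponent, and leaves the other exponents open. We know of no published counterexample beyond $(n,p)=(3,2)$. The question differs from the Ball--Evans problem, recently treated in dimension three in \cite{OA}, where the limit is itself a homeomorphism.

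\emph{First goal:} to answer both questions for all integer exponents between $2$ and $n-1$.

\begin{theorem}\label{th:gap}
Let $n\ge3$ and let $p$ be an integer with $2\le p\le n-1$.
\begin{enumerate}[i)]
\item If $p>n/2$, or if $(n,p)=(4,2)$, then for every nonempty bounded open set $\Om\subset\R^n$ there exists
$u\in\overline{\Diff_c(\Om)}^{w}\setminus\overline{\Hom(\Om)}^{s}$.
\item With no further restriction on $p$, there exist a smooth bounded domain $\Om\subset\R^n$ and $u\in\overline{\Diff_c(\Om)}^{w}$ which is not a strong limit of continuous $W^{1,p}$ maps from $\Om$ into $\Om$.
\end{enumerate}
In both cases $u$ is the identity near $\partial\Om$, it is one-to-one a.e., and $\det Du>0$ a.e.
\end{theorem}

Hence the weak and the strong closure differ both for the homeomorphisms and for the diffeomorphisms of $\Om$ onto itself. The main statement is i). It covers all integer exponents $p\le n-1$ in the range $p>\lfloor n/2\rfloor$, where weak limits are known to keep the sign of the Jacobian \cite{HM,HO}. In ii) the domain has a hole, and the obstruction is the one found by Schoen \& Uhlenbeck \cite{SU} for maps into spheres. We do not decide the case of non-integer exponents, nor the case of a ball when $n\ge5$ and $p\le n/2$.

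\emph{Second goal:} to measure the gap. Following \cite{BBC}, the relaxed energy is
\[
E_{\rm rel}(u):=\inf\Big\{\liminf_{j\to\infty}E(f_j): f_j\in\Hom(\Om),\ f_j\weak u\text{ in }W^{1,p}\Big\}.
\]
Barchiesi, Henao, Mora-Corral \& Rodiac \cite{BHMR} computed the relaxed neo-Hookean energy of the Conti--De Lellis map. Their idea is to wrap each cross-section of a thin tube \emph{conformally} onto a sphere, the bubble, while keeping the deformation injective. The inequality between area and energy then becomes an equality, and the extra energy is twice the area of the bubble times the length of the tube, as for the harmonic dipoles of \cite{BCL}. We carry this idea to codimension $p$. The tube becomes a neighbourhood of a flat annulus $\Sigma$ of dimension $n-p$, and the bubble is a round sphere $\Gamma$ of dimension $p$.

\begin{theorem}\label{th:relaxed}
Let $p$ be an integer with $n/2<p\le n-1$, let $\Om=B(0,20)$, and let $u$, $\Gamma$ and $\Sigma$ be as in Section \ref{se:upper}. Then
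\[
E_{\rm rel}(u)=E(u)+p^{p/2}\,\Ha^p(\Gamma)\,\Ha^{n-p}(\Sigma),
\]
and this value is attained by a sequence in $\Diff_c(\Om)$.
\end{theorem}

The competitors need not be symmetric or satisfy boundary conditions. The lower bound in \cite{BHMR} comes from the $BV$ norm of the inverse, which $E$ does not control when $p<n-1$. We use linking numbers instead, a tool brought to this subject by Hencl \& Mal\'y \cite{HM}. Our map $u$ unlinks a $p$-sphere $A$ from an $(n-p-1)$-sphere $S$. This is not yet an obstruction, because $W^{1,p}$ is critical on $A$ (compare \cite{GH}). At almost no cost, the image of $A$ can send out a thin tentacle and lasso the image of $S$ with a tiny bubble. Nor does it help to average over the position of $S$, since the approximating maps may squeeze all the nearby spheres through such lassos.

To exclude this, we move $S$ around a circle. The image of $A$ must avoid the whole family, so a lasso has to travel all the way round. This produces a loop in $A$ whose image winds around the circle, and such a loop costs a definite amount of energy. The family has dimension $n-p$, and the hypothesis $p>n/2$ is used only to obtain uniform convergence on it.

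\emph{Third goal:} to show that passing to weak limits once does not give a closed class. This is an analogue for injective maps of the analytical obstructions of Bethuel \cite{Bethuel} and Detaille \& Van Schaftingen \cite{DVS} for maps into manifolds.

\begin{theorem}\label{th:notclosed}
Let $p$ be an integer with $n/2<p\le n-1$ and let $\Om\subset\R^n$ be a nonempty bounded open set. There is a sequence in $\overline{\Diff_c(\Om)}^{w}$ which converges strongly in $W^{1,p}$ to a map outside $\overline{\Hom(\Om)}^{w}$.
\end{theorem}

Section \ref{se:notation} fixes the notation and recalls the properties of linking numbers. The dipole and its recovery sequence are constructed in Section \ref{se:upper}. Section \ref{se:lower} contains the lower bound, and with it the case $p>n/2$ of Theorem \ref{th:gap}. The remaining cases are treated in Section \ref{se:low}, and Theorem \ref{th:notclosed} is proved in Section \ref{se:corrugated}. An appendix contains a capacity estimate.

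\section{Notations and definitions}\label{se:notation}

We keep the following conventions.
\begin{itemize}
\item The exponent $p$ is an integer with $2\le p\le n-1$, and $m:=n-p$.
\item Matrices carry the Frobenius norm. The Lebesgue measure of a set $X$ is $|X|$, and $\Ha^k$ is the Hausdorff measure. The measure $\Ha^0$ is the counting measure.
\item We write $\B:=B(0,20)$ and $\B':=B(0,16)$ for two fixed balls of $\R^n$.
\item The letter $C$ denotes positive constants which may change from line to line.
\end{itemize}

\subsection{Coordinates and rotated maps}
Write $\R^n=\R^p\times\R^m$ and $\Hs:=\R^p\times(0,\infty)$. For $y=(x,t)\in\Hs$ and $\omega\in\Sf^{m-1}$ set
\[
P(x,\xi):=(x,|\xi|),\qquad \iota_\omega(y):=(x,t\omega),\qquad S_y(\omega):=\iota_\omega(y).
\]
The map $P$ is $1$-Lipschitz, $\iota_\omega$ is an isometric embedding, and $S_y$ parametrises the sphere $P^{-1}(y)$.

Let $y_0:=(0,8)\in\Hs$, $N:=(0,-1)\in\Sf^p$ and $B_\rho:=B(y_0,\rho)\subset\R^{p+1}$. We use polar coordinates $y=y_0+\rho\theta$ with $\theta\in\Sf^p$. On $P^{-1}(B_7)\subset\B'$ the Lebesgue measure is
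\begin{equation}\label{eq:measure}
t^{m-1}\rho^p\dd\theta\dd\rho\dd\omega,\qquad t=8+\rho\theta_{p+1}\ge8-\rho,
\end{equation}
and $t=8-\rho$ when $\theta=N$.

If $v:\Hs\to\Hs$ is the identity outside $\overline{B_6}$, its \emph{rotation} $v^\circ:\R^n\to\R^n$ is defined by $v^\circ\circ\iota_\omega=\iota_\omega\circ v$, and by $v^\circ=\id$ on $\{\xi=0\}$. Where $v$ is differentiable,
\begin{equation}\label{eq:rotation}
|Dv^\circ|^2\circ\iota_\omega=|Dv|^2+(m-1)(v_{p+1}/t)^2,
\end{equation}
and the last term is bounded.

\subsection{Linking numbers}
Let $g$ and $h$ be continuous maps into $\R^n$ with disjoint images, defined on closed oriented manifolds whose dimensions add up to $n-1$. Their linking number $\lk(g,h)$ is the degree of $(a,b)\mapsto(g(a)-h(b))/|g(a)-h(b)|\in\Sf^{n-1}$. We use three standard facts.
\begin{enumerate}[(L1)]
\item Given homotopies $g_\tau$ and $h_\tau$, the difference $\lk(g_1,h_1)-\lk(g_0,h_0)$ is, up to sign, the Brouwer degree at $0$ of $(a,b,\tau)\mapsto g_\tau(a)-h_\tau(b)$. It vanishes if the images stay disjoint.
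\item If $g$ extends to a compact oriented manifold bounded by its domain, then $\lk(g,h)$ is the intersection number of the extension with $h$. In particular, if $U\subset\R^{p+1}$ is smooth and bounded and $g:\partial U\to\R^n$, then for a suitable orientation of $\Sf^{m-1}$
\[
\lk(g,S_y)=\deg(Pg,U,y),\qquad y\in\Hs\setminus Pg(\partial U).
\]
Here $Pg:=P\circ g$, and the degree depends only on the boundary values.
\item If $f:\B\to\R^n$ is continuous and injective, with local degree $\sigma(f)=\pm1$, then $\lk(f\circ g,f\circ h)=\sigma(f)\lk(g,h)$ for $g,h$ with values in $\B$.
\end{enumerate}
For (L3), note that $\{(x,x')\in\B^2:x\ne x'\}$ has the homotopy type of $\Sf^{n-1}$. On its $(n-1)$-st homology group, $f(x)-f(x')$ induces $\sigma(f)$ times the map induced by $x-x'$.

The next lemma lets us work with smooth maps.

\begin{lemma}\label{le:smooth}
Let $f_j\in\Hom(\B)$. There exist $F_j\in C^\infty(\overline{\B'},\R^n)$ with $F_j-f_j\to0$ in $W^{1,p}(\B')$ and uniformly, and with the following property. If $X,Y\subset\overline{\B'}$ are compact and $\dist(X,Y)\ge1/j$, then $F_j(X)\cap F_j(Y)=\emptyset$, and
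\[
\lk(F_j\circ g,F_j\circ h)=\sigma(f_j)\lk(g,h)
\]
whenever $g$ takes values in $X$ and $h$ in $Y$.
\end{lemma}

\begin{proof}
The minimum $\eta_j$ of $|f_j(x)-f_j(x')|$ over $x,x'\in\overline{\B'}$ with $|x-x'|\ge1/j$ is positive. Take for $F_j$ a mollification of $f_j$ so fine that, besides the stated convergences, $|F_j-f_j|<\eta_j/2$. The linear homotopy from $f_j$ to $F_j$ keeps the images of $X$ and $Y$ disjoint, so (L1) and (L3) apply.
\end{proof}

\subsection{The inequality between area and energy}
Let $g:\partial U\to\R^n$ be smooth and let $W:=\deg(Pg,U,\cdot)$. For $X\in C^1_c(\R^{p+1},\R^{p+1})$ the degree formula reads
\[
\int W\dive X\dd y=\int_{\partial U}(X\circ Pg)\cdot(\partial_1Pg\wedge\dots\wedge\partial_pPg)\dd\Ha^p,
\]
with derivatives in an oriented orthonormal tangent frame. By the inequality between the geometric and arithmetic means, the wedge product has norm at most $p^{-p/2}|Dg|^p$. Hence, for every open set $O\subset\R^{p+1}$,
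\begin{equation}\label{eq:areaenergy}
|DW|(O)\le p^{-p/2}\int_{\{Pg\in O\}}|Dg|^p\dd\Ha^p .
\end{equation}

\section{The dipole and an upper bound for its relaxed energy}\label{se:upper}

\subsection{Definition of the recovery sequence and of its limit}
The inequality of the means is an equality for conformal maps, so we build the bubble from conformal dilations of $\Sf^p$. Let $z$ be the stereographic coordinate with $z(N)=0$ and $z(-N)=\infty$, and put
\[
a(\theta):=\tfrac14|\theta-N|^2=\frac{|z|^2}{1+|z|^2},\qquad\text{so that}\quad|\nabla a|\le\sqrt a .
\]
For $0<\lambda\le1$ let $M_\lambda:\Sf^p\to\Sf^p$ be the map $z\mapsto z/\lambda$, and let $\mu_\lambda$ be its conformal factor. We also set $M_0\equiv-N$. With $d_\lambda:=\lambda^2(1-a)+a\ge\max\{\lambda^2,a\}$, a direct computation gives
\[
\mu_\lambda=\frac{\lambda}{d_\lambda},\qquad
|\partial_\lambda M_\lambda|=\frac{2\sqrt{a(1-a)}}{d_\lambda},\qquad
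|M_\lambda+N|^2=\frac{4\lambda^2(1-a)}{d_\lambda}.
\]
Therefore
\begin{equation}\label{eq:mobius}
\mu_\lambda\le\frac\lambda a,\qquad|\partial_\lambda\mu_\lambda|\le\frac1a,\qquad
|\partial_\lambda M_\lambda|\le\frac2{\max\{\lambda,\sqrt a\}},\qquad
|M_\lambda+N|\le\frac{2\lambda}{\sqrt a}.
\end{equation}
Moreover $\mu_\lambda^p\dd\theta$ has total mass $\Ha^p(\Sf^p)$, and it concentrates at $N$ as $\lambda\to0$.

Fix two smooth functions on $(0,\infty)$:
\begin{itemize}
\item $R$, with $R(\rho)=\rho$ for $\rho\notin(1,6)$, $R=3$ on $[3,4]$, and $R'>0$ outside $[3,4]$;
\item $\Lambda$, with values in $[0,1]$, equal to $1$ outside $(1,6)$, equal to $(s-3)^2$ near $s=3$, and positive for $s\ne3$.
\end{itemize}
For $0\le\e\le\frac12$ define
\[
a_\e:=\e+(1-\e)a,\qquad s_\e:=a_\e\rho+(1-a_\e)R(\rho),\qquad\lambda_\e:=\e+(1-\e)\Lambda(s_\e),
\]
and
\begin{equation}\label{eq:dipole}
v_\e(y_0+\rho\theta):=y_0+s_\e\,M_{\lambda_\e}(\theta),\qquad u_\e:=v_\e^\circ .
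\end{equation}
These maps are the identity where $\rho\notin(1,6)$. For $\e>0$ we have $\partial_\rho s_\e\ge\e$, and $v_\e$ is the composition of the smooth diffeomorphisms
\begin{equation}\label{eq:factors}
(\rho,\theta)\mapsto(s_\e,\theta)\qquad\text{and}\qquad(s,\theta)\mapsto\big(s,M_{\e+(1-\e)\Lambda(s)}(\theta)\big).
\end{equation}
Thus $u_\e\in\Diff_c(\B)$. The \emph{dipole} is $u:=u_0$, and we write $v:=v_0$. Its bubble and its membrane are
\[
\Gamma:=\partial B_3,\qquad\Sigma:=\{(0,\xi):4\le|\xi|\le5\}=P^{-1}\big(\{y_0+\rho N:3\le\rho\le4\}\big).
\]

\subsection{Geometry of the limit map}
The two terms on the right of
\begin{equation}\label{eq:sign}
s_\e-3=a_\e(\rho-3)+(1-a_\e)(R-3)
\end{equation}
never have opposite signs. So $s_0=3$ exactly on the null set $Z:=\Gamma\cup P(\Sigma)$, which $v$ sends to the point $q:=y_0-3N\in\Gamma$.

\begin{lemma}\label{le:geometry}
\begin{enumerate}[a)]
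\item The map $v$ is an orientation-preserving diffeomorphism from $\Hs\setminus Z$ onto $\Hs\setminus\Gamma$, and $v(B_3)=B_3$.
\item It is Lipschitz on $\overline{B_4}\setminus B_3$, and the compact set $K:=v(\overline{B_4}\setminus B_3)$ satisfies $K\cap\overline{B_3}=\{q\}$.
\item For $3<\rho<4$ and $y\in B_3$, the degree of $v|_{\partial B_\rho}$ at $y$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Off $Z$ we have $\partial_\rho s_0=a+(1-a)R'>0$. For $\e=0$, the first map in \eqref{eq:factors} is therefore a diffeomorphism from the complement of $Z$ onto $\{s\ne3\}$, and it takes $\{\rho<3\}$ onto $\{s<3\}$. The second is a diffeomorphism of $\{s\ne3\}$ which preserves $s$. Both preserve orientation, and a) follows.

For $3\le\rho\le4$ we have $s_0-3=a(\rho-3)\in[0,a]$, so
\[
\lambda_0\le Ca(s_0-3),\qquad|\nabla s_0|+|\nabla\lambda_0|\le C\sqrt a .
\]
By \eqref{eq:mobius}, $Dv$ is bounded there off $Z$, and $|v-q|\le C(s_0-3)$. This gives the Lipschitz continuity. Since $|v-y_0|=s_0>3$ off $Z$ in this shell, we get b).

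Finally, $M_\lambda(\theta)\ne N$ for $\theta\ne N$, and $v=q$ on $P(\Sigma)$. Thus $K$ misses the ray $\{y_0+sN:s\ge0\}$. So $B_3$ lies in the unbounded component of the complement of $K$, which proves c).
\end{proof}

By a), $u$ is one-to-one a.e.\ and $\det Du>0$ a.e. By c), the material of $B_3$, which was enclosed by $\partial B_\rho$, is no longer enclosed by the image of that sphere.

\subsection{The limit of the energies}

\begin{proposition}\label{pr:upper}
As $\e\to0$ we have $u_\e\weak u$ in $W^{1,p}(\B,\R^n)$ and
\[
E(u_\e)\to E(u)+p^{p/2}\,\Ha^p(\Gamma)\,\Ha^m(\Sigma).
\]
\end{proposition}

\begin{proof}
We only need to consider $1\le\rho\le6$ and $\theta\ne N$. There
\[
|\nabla s_\e|+|\nabla\lambda_\e|\le C(\e+\sqrt a+R').
\]
We have $\lambda_\e\ge\e$ and $\lambda_\e\ge C^{-1}(s_\e-3)^2$. By \eqref{eq:sign}, $|s_\e-3|\ge\frac14|R-3|$ when $a\le\frac12$. Hence, for all values of $a$,
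\[
\max\{\lambda_\e,\sqrt a\}\ge C^{-1}\big(\e+\sqrt a+(R-3)^2\big).
\]
By \eqref{eq:mobius}, the terms of $Dv_\e$ in which the derivative falls on $s_\e$ or $\lambda_\e$ are bounded by
\[
G:=C\Big(1+\frac{R'}{(R-3)^2+\sqrt a}\Big).
\]
This function lies in $L^p$. Indeed, for $R\ne3$ the integral of $((R-3)^2+\sqrt a)^{-p}$ over $\Sf^p$ is at most $C(1+|\log|R-3||)$, and
\[
\int_{\{R'>0\}\cap(1,6)}(R')^p\big(1+|\log|R-3||\big)\dd\rho\le C\int_1^6\big(1+|\log|s-3||\big)\dd s<\infty .
\]

The remaining term of $Dv_\e$ is conformal along $\partial B_\rho$, and its norm is $\sqrt p\,\rho^{-1}s_\e\mu_{\lambda_\e}$. Let $\bar s_\e(\rho)$ and $\bar\lambda_\e(\rho)$ be the values of $s_\e$ and $\lambda_\e$ at $\theta=N$. They differ from $s_\e$ and $\lambda_\e$ by at most $Ca$. By \eqref{eq:mobius} and \eqref{eq:rotation}, after enlarging the constant in $G$,
\begin{equation}\label{eq:split}
\big||Du_\e|-b_\e\big|\le G,\qquad b_\e:=\sqrt p\,\rho^{-1}\,\bar s_\e(\rho)\,\mu_{\bar\lambda_\e(\rho)}(\theta).
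\end{equation}
The functions $b_\e$ are bounded in $L^p$, so $u_\e$ is bounded in $W^{1,p}$. Off the null set $P^{-1}(Z)$, $u_\e$ converges to $u$ locally in $C^1$. This proves the weak convergence.

Let $b_0$ be the a.e.\ limit of $b_\e$. By \eqref{eq:split},
$\big||Du_\e|^p-b_\e^p\big|\le\delta b_\e^p+C_\delta G^p$ for every $\delta>0$, so the left-hand side is equi-integrable. Vitali's theorem gives
\[
E(u_\e)-E(u)=\int(b_\e^p-b_0^p)+o(1).
\]
In view of \eqref{eq:measure}, consider $I_\e(\rho):=\int_{\Sf^p}(b_\e^p-b_0^p)\,t^{m-1}\rho^p\dd\theta$, which is bounded uniformly in $\e$ and $\rho$. If $\rho\notin[3,4]$, then $\bar\lambda_\e$ has a positive limit and $I_\e(\rho)\to0$. If $\rho\in[3,4]$, then $\bar\lambda_\e\to0$, $\bar s_\e\to3$ and $b_0=0$, so
\[
I_\e(\rho)\to p^{p/2}\,3^p\,\Ha^p(\Sf^p)\,(8-\rho)^{m-1}=p^{p/2}\,\Ha^p(\Gamma)\,(8-\rho)^{m-1}.
\]
We conclude by integrating in $\rho$ and $\omega$, since
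\begin{equation}\label{eq:sigma}
\int_{\Sf^{m-1}}\int_3^4(8-\rho)^{m-1}\dd\rho\dd\omega=\Ha^m(\Sigma).\qedhere
\end{equation}
\end{proof}

\section{Linking numbers and the lower bound}\label{se:lower}

\begin{proof}[Proof of Theorem \ref{th:relaxed}, and of Theorem \ref{th:gap}\,i) for $p>n/2$]
Theorem \ref{th:relaxed} follows from Proposition \ref{pr:upper} and from Proposition \ref{pr:lower} below with $\psi=\id$. For Theorem \ref{th:gap} we may assume, after a translation and a dilation, that $\B\subset\Om$. If $f_j\in\Hom(\Om)$ converged strongly to $u$, their energies on $\B$ would converge to that of $u$. This contradicts Theorem \ref{th:relaxed}.
\end{proof}

\subsection{The cost of changing a linking number}
For $y\in\Hs$ and $r>0$ consider the circle
\[
\gamma_{y,r}(\phi):=y+r(\cos\phi\,e_1+\sin\phi\,e_2).
\]
We use the same symbol for its image. The set $P^{-1}(\gamma_{y,r})$ is a manifold of dimension $m$, swept out by the spheres $S_{y'}$ with $y'\in\gamma_{y,r}$.

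\begin{lemma}\label{le:key}
There is $c_0=c_0(p)>0$ with the following property. Let $A$ be a round $p$-sphere, let $\overline{B(y,3r)}\subset\Hs$ and put $\gamma:=\gamma_{y,r}$. Let $g:A\to\R^n$ and $h:P^{-1}(\gamma)\to\R^n$ be smooth. Assume that
\begin{enumerate}[a)]
\item $\displaystyle\int_{\{Pg\in B(y,3r)\}}|Dg|^p\dd\Ha^p<c_0r^p$;
\item $g(A)$ meets neither $P^{-1}(\gamma)$ nor its image under $h$;
\item $|h-\id|\le r/4$.
\end{enumerate}
Then $\lk(g,h\circ S_{y'})=\lk(g,S_{y'})$ for every $y'\in\gamma$.
\end{lemma}

\begin{proof}
By b) and (L1), the difference $k$ of the two linking numbers does not depend on $y'$. Assume that $k\ne0$. On the manifold $A\times\Sf^1\times\Sf^{m-1}\times[0,1]$, of dimension $n+1$, define
\[
\Psi(x,\phi,\omega,\tau):=g(x)-\big((1-\tau)\id+\tau h\big)\big(\iota_\omega\gamma(\phi)\big)\in\R^n .
\]
By b), $\Psi$ does not vanish on the boundary. Choose a regular value $b$ such that $|b|$ is smaller than $r/4$ and than the minimum of $|\Psi|$ on the boundary. Then $\Psi^{-1}(b)$ is a finite union of oriented circles.

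Consider the projection $\Psi^{-1}(b)\to\Sf^1$ onto the variable $\phi$. Its degree is the signed number of points over a regular value $\phi_0$. Up to sign, this is the Brouwer degree of $\Psi(\cdot,\phi_0,\cdot,\cdot)$ at $b$, hence also at $0$. By (L1) it equals $\pm k$. So on one of the circles the variable $\phi$ has nonzero degree. Along that circle, by c),
\begin{equation}\label{eq:near}
|Pg(x)-\gamma(\phi)|\le|g(x)-\iota_\omega\gamma(\phi)|\le r/4+|b|<r/2 .
\end{equation}
Let $\ell$ be the loop in $A$ described by the variable $x$.

Let $\pi:\R^{p+1}\to\R^2$ be the projection onto the first two coordinates. Take $\chi\in C_c^\infty(B(y,3r))$ with $0\le\chi\le1$, $\chi=1$ on $B(y,2r)$ and $|\nabla\chi|\le2/r$. The map
\[
\zeta:=r^{-1}\chi(Pg)\,\pi(Pg-y):A\to\R^2
\]
is smooth. By \eqref{eq:near}, along $\ell$ it stays within $\frac12$ of $(\cos\phi,\sin\phi)$. Hence $|\zeta\circ\ell|\ge\frac12$, and $\zeta\circ\ell$ has nonzero winding number about $0$. Lemma \ref{le:capacity} gives
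\[
c_1\le\int_A|D\zeta|^p\dd\Ha^p\le(7/r)^p\int_{\{Pg\in B(y,3r)\}}|Dg|^p\dd\Ha^p .
\]
This contradicts a) if $c_0:=7^{-p}c_1$.
\end{proof}

\subsection{Every slice carries the bubble}
With Section \ref{se:corrugated} in mind, we allow a change of variables in the target.

\begin{proposition}\label{pr:lower}
Assume that $p>n/2$. Let $\psi$ be a smooth diffeomorphism of $\Hs$ which is the identity outside $B_6$, and let $w:=(\psi\circ v)^\circ$. If $f_j\in\Hom(\B)$ and $f_j\weak w$ in $W^{1,p}$, then
\[
\liminf_{j\to\infty}E(f_j)\ge E(w)+p^{p/2}\,\Ha^p(\psi(\Gamma))\,\Ha^m(\Sigma).
\]
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that $E(f_j)$ converges and that $\sigma(f_j)=\sigma$ is constant. Let $F_j$ be given by Lemma \ref{le:smooth}. Fix an open set $O$ compactly contained in $B_7\setminus\psi(K)$. For $3<\rho<4$ and $\omega\in\Sf^{m-1}$ put
\[
g_j:=F_j\circ\iota_\omega|_{\partial B_\rho},\qquad W_j:=\deg(Pg_j,B_\rho,\cdot),\qquad
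e_j(\rho,\omega):=\int_{\{Pg_j\in O\}}|Dg_j|^p\dd\Ha^p .
\]
We claim that, for every such $\rho$ and $\omega$,
\begin{equation}\label{eq:slice}
\liminf_{j\to\infty}e_j(\rho,\omega)\ge p^{p/2}\,\Ha^p(\psi(\Gamma)\cap O).
\end{equation}
In Steps 1 to 3 we fix $(\rho,\omega)$ and work along a further subsequence which realises the lower limit. We may assume that $e_j\le e<\infty$.

\smallskip
\emph{Step 1: the linking numbers imposed by injectivity.}
Let $V$ be a ball with $\overline V\subset O\setminus\psi(\Gamma)$. Put $\kappa:=\sigma$ if $V\subset\psi(B_3)$, and $\kappa:=0$ otherwise. By Lemma \ref{le:geometry}, the inverse of $\psi\circ v$ is a diffeomorphism near $\overline V$. It maps $\overline V$ into $B_3$ in the first case, and into $B_7\setminus\overline{B_4}$ in the second. The smooth maps
\[
h_j:=F_j\circ w^{-1}\qquad\text{on }P^{-1}(V)
\]
converge to the identity weakly in $W^{1,p}$, hence strongly in $L^p$. By Lemma \ref{le:smooth} and (L2), for large $j$ the image of $h_j$ misses that of $g_j$, and
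\begin{equation}\label{eq:kappa}
\lk(g_j,h_j\circ S_y)=\kappa\qquad\text{for all }y\in V .
\end{equation}

\smallskip
\emph{Step 2: $W_j\to\kappa$ in measure on $V$.}
Fix a small $r>0$ and let $V_r:=\{y:B(y,3r)\subset V\}$. We estimate the measure of the set of $y\in V_r$ for which a hypothesis of Lemma \ref{le:key} fails for $g_j$ and $h_j$. The constants $C$ do not depend on $r$ or $j$.

By Fubini's theorem, the integral over $y\in V_r$ of the left-hand side of a) is at most $Cr^{p+1}e$. So a) fails on a set of measure at most $Cre$.

If b) fails, then $\gamma_{y,r}$ meets the image of $Pg_j$. In that case $y$ is a value of the map
\[
(x,\phi)\mapsto Pg_j(x)-r(\cos\phi\,e_1+\sin\phi\,e_2)\qquad\text{on }\{Pg_j\in O\}\times\Sf^1,
\]
whose Jacobian is at most $r|Dg_j|^p$. So b) fails on a set of measure at most $2\pi re$.

For c), put $\zeta_{j,y}(\phi,\omega'):=(h_j-\id)(\iota_{\omega'}\gamma_{y,r}(\phi))$. The manifold $\Sf^1\times\Sf^{m-1}$ has dimension $m<p$, so on it $W^{1,p}$ embeds compactly in $C^0$. Hence, for every $\eta>0$,
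\[
\sup|\zeta_{j,y}|^p\le\eta\int|D\zeta_{j,y}|^p+C_\eta\int|\zeta_{j,y}|^p .
\]
Integrating over $y\in V_r$ gives
\[
\int_{V_r}\sup|\zeta_{j,y}|^p\dd y\le C\eta\,\|Dh_j-I\|_{L^p}^p+CC_\eta\|h_j-\id\|^p_{L^p}.
\]
Letting $j\to\infty$ and then $\eta\to0$, we see that the left-hand side tends to $0$. So c) fails on a set whose measure tends to $0$.

For all other $y\in V_r$, Lemma \ref{le:key}, (L2) and \eqref{eq:kappa} give $W_j(y+re_1)=\kappa$. Therefore
\[
\limsup_{j\to\infty}|\{y\in V:W_j(y)\ne\kappa\}|\le Cre+|V\setminus V_r|,
\]
and the right-hand side tends to $0$ with $r$.

\smallskip
\emph{Step 3: proof of \eqref{eq:slice}.}
By Step 2, $\min\{|W_j|,1\}$ converges in $L^1_{\rm loc}(O)$ to the characteristic function of $\psi(B_3)$. Truncation does not increase the total variation. Lower semicontinuity and \eqref{eq:areaenergy} yield
\[
\Ha^p(\psi(\Gamma)\cap O)\le\liminf_{j\to\infty}|DW_j|(O)\le p^{-p/2}\liminf_{j\to\infty}e_j(\rho,\omega).
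\]

\smallskip
\emph{Step 4: integration over the slices.}
Let
\[
X_j:=\{x\in P^{-1}(B_4\setminus\overline{B_3}):PF_j(x)\in O\}.
\]
On this shell $Pw$ takes values in $\psi(K)$, which is at positive distance from $O$. Since $F_j\to w$ in measure, $|X_j|\to0$. It follows that $\chi_{\B\setminus X_j}Df_j\weak Dw$ in $L^p$, and so
\[
\liminf_{j\to\infty}\int_{\B\setminus X_j}|Df_j|^p\ge E(w).
\]
On the other hand, \eqref{eq:measure} gives
\[
\int_{X_j}|DF_j|^p\ge\int_{\Sf^{m-1}}\int_3^4e_j(\rho,\omega)\,(8-\rho)^{m-1}\dd\rho\dd\omega .
\]
By Fatou's lemma, \eqref{eq:slice} and \eqref{eq:sigma}, the lower limit of the left-hand side is at least $p^{p/2}\Ha^p(\psi(\Gamma)\cap O)\Ha^m(\Sigma)$. The same holds with $Df_j$ in place of $DF_j$, because their difference tends to $0$ in $L^p(\B')$. Add the two bounds, and let $O$ exhaust $B_7\setminus\psi(K)$. By Lemma \ref{le:geometry}, this set contains all of $\psi(\Gamma)$ except one point.
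\end{proof}

\section{The exponents below the threshold}\label{se:low}

When $p\le n/2$ we lose the uniform convergence used in Step 2. What remains is that a \emph{fixed} test manifold can be translated away from the tentacles.

\begin{lemma}\label{le:stable}
Let $A$ be a closed oriented $p$-manifold. Let $g_j:A\to\R^n$ be smooth and uniformly bounded, and assume that they converge strongly in $W^{1,p}(A)$ to a Lipschitz map $g$. Let $T:M\to\R^n$ be a smooth map on a closed oriented manifold, with $\dist(T(M),g(A))\ge2\delta>0$. Then, for $b\in B(0,\delta)$ outside a set whose measure tends to $0$:
\begin{enumerate}[a)]
\item if $\dim M=m$, the image of $T+b$ misses $g_j(A)$;
\item if $\dim M=m-1$, then $\lk(g_j,T+b)$ is defined and equals $\lk(g,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $|Dg_j|^p$ are equi-integrable, and $g_j\to g$ in measure. In a), every exceptional $b$ is a value of $(x,z)\mapsto g_j(x)-T(z)$ at a point with $|g_j(x)-g(x)|\ge\delta$. By the area formula, these values form a set of measure at most
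\[
C\int_{\{|g_j-g|\ge\delta\}}|Dg_j|^p\to0 .
\]
In b), by (L1), every exceptional $b$ is a value of $(x,z,\tau)\mapsto(1-\tau)g(x)+\tau g_j(x)-T(z)$ on $A\times M\times[0,1]$. The image of this map has measure at most
\[
C\int_A|g_j-g|\,(|Dg|+|Dg_j|)^p\to0 .\qedhere
\]
\end{proof}

We apply the lemma as follows. Suppose that smooth maps $F_j$ converge strongly to $u$ in $W^{1,p}(P^{-1}(B_7\setminus\overline{B_1}))$. By Fubini's theorem, after passing to a subsequence we can choose $\omega\in\Sf^{m-1}$, $\rho_1\in(3,4)$ and $\rho_2\in(6,7)$ such that $F_j\to u$ in $W^{1,p}(A)$, where
\begin{equation}\label{eq:A}
U:=B_{\rho_2}\setminus\overline{B_{\rho_1}},\qquad A:=\iota_\omega(\partial U).
\end{equation}
By Lemma \ref{le:geometry}, $u|_A$ is Lipschitz and its image misses $P^{-1}(B_3)$. Since $v=\id$ on $\partial B_{\rho_2}$, the same lemma and (L2) give
\begin{equation}\label{eq:linked}
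\lk(u|_A,S_y)=1-0=1\qquad\text{for }y\in B_3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:gap}\,ii)]
Let $\Om:=\B\setminus P^{-1}(\overline{B_{1/2}})$. Then $u_\e\in\Diff_c(\Om)$ and $u_\e\weak u$. Suppose that continuous maps $f_j:\Om\to\Om$ converge strongly to $u$. Mollifying, we obtain smooth maps $F_j$ on $P^{-1}(\overline{B_7}\setminus B_1)$ which converge strongly to $u$, are uniformly bounded, and omit $P^{-1}(B_{1/4})$. Choose $A$ as in \eqref{eq:A}. For $|b|<\frac14$ the sphere $S_{y_0}+b$ misses $F_j(\iota_\omega(\overline U))$, so $\lk(F_j|_A,S_{y_0}+b)=0$ by (L2). This contradicts Lemma \ref{le:stable}\,b) and \eqref{eq:linked}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gap}\,i) for $(n,p)=(4,2)$]
Here $m=2$. As before we may assume that $\B\subset\Om$. Suppose that $f_j\in\Hom(\B)$ converge strongly to $u$. We may assume that the $f_j$ are uniformly bounded: compose them with a Lipschitz diffeomorphism of $\R^4$ onto a ball which is the identity on $\B$. Take $F_j$ from Lemma \ref{le:smooth} and $A$ as in \eqref{eq:A}.

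Let $D\subset B_1$ be a flat disc. By Fubini's theorem, after slightly translating $D$ and passing to a subsequence, $F_j\to u=\id$ in $W^{1,2}$ of the torus $A':=P^{-1}(\partial D)$. Let $\beta\subset B_1$ be a round circle which misses $\partial D$ and crosses $D$ once, transversally. The torus $T:=P^{-1}(\beta)$ is disjoint from $u(A)$ and from $A'$. Its first homology group is generated by the loops $\ell_1:=S_y$, for some $y\in\beta$, and $\ell_2:=\iota_\omega\circ\beta$. We have
\[
\lk(u|_A,\ell_1)=1,\qquad\lk(u|_A,\ell_2)=0,\qquad\lk(u|_{A'},\ell_2)=\pm1 .
\]
The first equality is \eqref{eq:linked}. The second holds because $\ell_2$ is contractible in $P^{-1}(B_1)$. The third holds because $\ell_2$ crosses the solid torus $P^{-1}(D)$ once.

By Lemma \ref{le:stable}, for large $j$ there is a vector $b$ such that $T+b$ misses $F_j(A)\cup F_j(A')$, and such that the three equalities hold for $F_j$ and the translated loops. Define $\alpha,\alpha'\in H^1(T;\Z)$ by
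\[
\alpha(\ell):=\lk(F_j|_A,\ell+b),\qquad\alpha'(\ell):=\lk(F_j|_{A'},\ell+b).
\]
These two classes form a basis, so $\alpha\smile\alpha'\ne0$.

On the other hand, $A$ and $A'$ bound the disjoint compact sets $\iota_\omega(\overline U)$ and $P^{-1}(D)$. For large $j$, their images $Y$ and $Y'$ under $F_j$ are disjoint. By (L2), $\alpha$ vanishes on the open subset $T\setminus(Y-b)$ of $T$, and $\alpha'$ vanishes on $T\setminus(Y'-b)$. These two sets cover $T$. The cup product of two classes which vanish on the two members of an open cover is zero, and we have a contradiction.
\end{proof}

\section{Dipoles with corrugated bubbles}\label{se:corrugated}

The area of the bubble can be increased at almost no cost in $E$. Theorem \ref{th:notclosed} then follows from the gluing argument which is customary for maps into manifolds (see \cite{Bethuel,DVS}).

\begin{proof}[Proof of Theorem \ref{th:notclosed}]
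Fix $\chi\in C_c^\infty(-2,2)$ with $\chi(0)=1$ and $|\chi'|<1$. For $L\ge1$ and small $\delta>0$ define
\[
\psi(y_0+\rho\theta):=y_0+\Big(\rho+\delta\,\chi\big(\tfrac{\rho-3}{\delta}\big)\sin\tfrac{L\theta_1}{\delta}\Big)\theta .
\]
This is a smooth diffeomorphism, and $|D\psi|\le CL$ with $C$ independent of $\delta$. The surface $\psi(\Gamma)$ is the radial graph of $3+\delta\sin(L\theta_1/\delta)$. So, for small $\delta$,
\[
\Ha^p(\psi(\Gamma))\ge L\int_{\Sf^p}\big|\cos\tfrac{L\theta_1}{\delta}\big|\,|\nabla\theta_1|\dd\theta\ge C^{-1}L .
\]
The map $w_L:=(\psi\circ v)^\circ$ satisfies $|Dw_L|\le CL(1+|Du|)$. It differs from $u$ only where $|s_0-3|<2\delta$, and the measure of that set tends to $0$ with $\delta$. We fix $\delta=\delta(L)$ so small that also $E(w_L)\le E(u)+1$ on $\B$. The map $w_L$ is the weak limit of $(\psi\circ v_\e)^\circ\in\Diff_c(\B)$, while Proposition \ref{pr:lower} gives
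\begin{equation}\label{eq:large}
E_{\rm rel}(w_L)\ge C^{-1}L .
\end{equation}

Choose pairwise disjoint balls $\B_i:=x_i+r_i\B\subset\Om$ with $r_i\le1$, for $i\in\mathbb N$, and put $L_i:=i\,r_i^{-n}$. Let
\[
w(x):=x_i+r_i\,w_{L_i}\Big(\frac{x-x_i}{r_i}\Big)\quad\text{on }\B_i,\qquad w:=\id\quad\text{elsewhere}.
\]
Let $w^{(k)}$ be defined in the same way using only the first $k$ balls. Then $w^{(k)}\in\overline{\Diff_c(\Om)}^{w}$. The energy of $w$ on $\B_i$ is at most $Cr_i^n$, and $\sum_ir_i^n<\infty$. Hence $w^{(k)}\to w$ strongly in $W^{1,p}$.

Suppose that $f_j\in\Hom(\Om)$ and $f_j\weak w$. Restricting to $\B_i$ and rescaling, we get from \eqref{eq:large} that $\liminf_jE(f_j)\ge C^{-1}r_i^nL_i=C^{-1}i$ for every $i$. This is impossible, because weakly convergent sequences are bounded.
\end{proof}

\appendix

\section{A lemma on conformal capacity}

The following statement is a consequence of Loewner's lower bound for the conformal capacity of two continua \cite{Loewner}. We include the proof.

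\begin{lemma}\label{le:capacity}
Let $A$ be a round $p$-sphere, $p\ge2$, and let $\zeta:A\to\R^2$ be smooth. Assume that there is a smooth loop $\ell$ in $A$ such that $|\zeta\circ\ell|\ge\frac12$ and $\zeta\circ\ell$ has nonzero winding number about $0$. Then $\int_A|D\zeta|^p\dd\Ha^p\ge c_1$, where $c_1>0$ depends only on $p$.
\end{lemma}

\begin{proof}
If $p=2$, the image of $\zeta$ contains the disc $B(0,\frac12)$, because $\ell$ is contractible in $A$. The area formula then gives $\int|D\zeta|^2\ge\pi/2$.

Let $p\ge3$ and choose a regular value $b$ with $|b|<\frac14$. Up to sign, the winding number of $\zeta\circ\ell$ about $b$ is the linking number in $A$ of $\ell$ with the closed oriented $(p-2)$-manifold $\zeta^{-1}(b)$. Hence $\ell$ links some connected component $Y$ of this manifold. The $p$-energy is conformally invariant, so after a stereographic projection from a point outside $\ell\cup Y$ we may work in $\R^p$.

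Let $d:=\dist(\ell,Y)=|x-x'|>0$, with $x\in\ell$ and $x'\in Y$. Both $\ell$ and $Y$ have diameter at least $d$. Otherwise one of them would lie in a ball which misses the other, and they would not be linked. So $\ell$ contains a point $z$ with $|z-x|\ge d/2$, and also $|z-x'|\ge d$. If $\bar x$ is the midpoint of $x$ and $x'$, then
\[
|z-\bar x|^2=\tfrac12|z-x|^2+\tfrac12|z-x'|^2-\tfrac14d^2\ge\tfrac38d^2>\big(\tfrac35d\big)^2 .
\]
The same argument applies to $Y$. By connectedness, every sphere $\partial B(\bar x,s)$ with $\frac12d<s<\frac35d$ meets both $\ell$ and $Y$, so the oscillation of $\zeta$ on it is at least $\frac14$. These spheres have dimension $p-1<p$, and Morrey's inequality gives
\[
4^{-p}\le Cs\int_{\partial B(\bar x,s)}|D\zeta|^p\dd\Ha^{p-1}.
\]
Dividing by $s$ and integrating, we obtain $\int|D\zeta|^p\ge C^{-1}4^{-p}\log\frac65$.
\end{proof}

\end{document}
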